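# The highest transmittance of a modulated absorbing metallic layer and the modulation that approaches it

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the highest transmittance of a continuous absorbing metal film of given thickness over all periodic modulations of its permittivity. The modulation may have any depth and any three-dimensional shape, provided that the film is nowhere less metallic or less absorbing than a given reference metal. The limit is obtained from the full Maxwell equations and is expressed through elliptic integrals. It is approached arbitrarily closely by uncoated two-component films at normal incidence. In these films a surface plasmon polariton (SPP) resonance couples the light to hourglass-shaped metallic channels. We also prove that, for loss tangents up to 1/20, no modulation independent of depth can exceed the classical potential transmittance of the uniform film. The new limit is strictly higher at every thickness, by a factor approaching four for thick, weakly absorbing films.

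## 1 Introduction

A metal film several skin depths thick is normally opaque, but it can transmit much of the incident light when SPPs are excited on both faces [1]. This mechanism attracted wide attention after the experiments on hole arrays [2]. Holes are not essential: a periodic modulation of the permittivity also makes a lossless film transparent [3,4].

Kats and Bludov [5] added absorption to this model. Keeping three spatial harmonics for a weak sinusoidal modulation, they found two transmission peaks. They showed numerically that each value of the losses has its own optimal modulation depth. Later analytical work [6,7] covered general modulation spectra, oblique incidence and two-dimensional lattices. It found the optimal amplitude of the surface impedance modulation to be of the order of the square root of the real part of that impedance. A coupled-resonator description was given in [8]. These treatments are perturbative and do not say how much could be gained by changing the shape of the modulation.

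A nonperturbative limit is known for a uniform film. Berning and Turner [9] found the maximum potential transmittance $\Psi$ that can be induced in it by lossless coatings. For arbitrary structures, bounds follow from conservation of real and reactive power [10,11]. They have been applied, for instance, to reflection [12], and broadband sum rules are known for perforated screens [13]. Cang and Wang [14] recently used the complex power flux, rotated by a constant angle, to bound the decay rate of near fields in absorbing media. To our knowledge, none of these works determines the attainable maximum of transmission through a modulated film of finite thickness.

In this paper we find that maximum. Let $\beta$ be the argument of the refractive index $\sqrt{\varepsilon_m}$ of the reference metal, and let $L=kd|\varepsilon_m|^{1/2}$, where $d$ is the thickness and $k=\omega/c$. The supremum of the transmittance is

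$$
T_*=\exp\Big\{-2\big[\mathsf K(\kappa)\,\mathsf E(\beta,\kappa)-\mathsf E(\kappa)\,\mathsf F(\beta,\kappa)\big]\Big\},\qquad \kappa\,\mathsf K(\kappa)=L. \tag{1}
$$

Here $\mathsf K,\mathsf E,\mathsf F$ are the Legendre elliptic integrals of modulus $\kappa\in(0,1)$. We further show that low-loss films modulated only in the plane, the kind considered in [5–7], obey $T\le\Psi<T_*$. As in [10,14], our bounds start from the complex Poynting theorem. They become exact because the weight given to the reactive flux is allowed to vary across the film.

Section 2 derives the upper bound and the equations of a film with narrow channels. Section 3 constructs nearly optimal films, treats in-plane modulation and compares the two limits. Section 4 summarizes the results and their scope.

## 2 Problem statement and main equations

Let a nonmagnetic film occupy $0<z<d$, and let the fields vary as $e^{-i\omega t}$. Write

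$$
\varepsilon_m=-|\varepsilon_m|e^{-i\varphi},\quad 0<\varphi<\frac\pi2,\qquad p=\cos\frac\varphi2,\quad q=\sin\frac\varphi2,\quad \sigma=\sin\varphi=2pq .
$$

Thus $\tan\varphi$ is the loss tangent and $\beta=(\pi-\varphi)/2$. We call the film *admissible* if its permittivity $\varepsilon(x,y,z)$ is bounded, measurable, periodic in $(x,y)$ with any lattice, and satisfies

$$
\operatorname{Re}\varepsilon\le\operatorname{Re}\varepsilon_m,\qquad \operatorname{Im}\varepsilon\ge\operatorname{Im}\varepsilon_m . \tag{2}
$$

The film of [5] has $\varepsilon=\varepsilon'(1-i\delta+a\cos gx)$ with $\varepsilon'<0$. For $0\le a<1$ it is admissible with $\varepsilon_m=\varepsilon'(1-a-i\delta)$.

The incident wave may have any direction and polarization, and $T$ includes all transmitted orders. Passive coatings with the same periodicity are allowed.

**The upper bound.** Measure lengths in units of $(k|\varepsilon_m|^{1/2})^{-1}$, multiply $\vec E$ by $|\varepsilon_m|^{1/2}$ and divide $\varepsilon$ by $|\varepsilon_m|$. In these *scaled units* the depth coordinate is $s\in[0,L]$, and

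$$
\operatorname{curl}\vec E=i\vec H,\qquad \operatorname{curl}\vec H=-i\varepsilon\vec E,\qquad -\operatorname{Re}\varepsilon\ge\cos\varphi,\qquad \operatorname{Im}\varepsilon\ge\sigma .
$$

Let $\langle\cdot\rangle$ denote the average over a cell at fixed $s$, and define the complex flux

$$W(s)=\langle(\vec E\times\vec H^*)_z\rangle=S+iX .$$

The fields and their curls are locally square integrable. Hence $W$ is absolutely continuous, and the complex Poynting theorem reads

$$
W'=i\big\langle|\vec H|^2-\bar\varepsilon|\vec E|^2\big\rangle . \tag{3}
$$

With $P=\langle|\vec E|^2\rangle$ and $Q=\langle|\vec H|^2\rangle$ we obtain

$$
-S'\ge\sigma P,\qquad X'\ge Q+P\cos\varphi,\qquad PQ\ge|W|^2 . \tag{4}
$$

We may assume $S(L)>0$, since otherwise $T=0$. Passivity then gives $T\le S(L)/S(0)$. Moreover, $S>0$ throughout the film, so $\theta=\arg W$ lies in $(-\pi/2,\pi/2)$.

With $\kappa$ determined by (1), put

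$$
\nu=\sqrt{\kappa^{-2}-p^2}>q,\qquad R(\theta)=\sqrt{\kappa^{-2}-\sin^2(\theta-\varphi/2)},\qquad \lambda(\theta)=\frac{\sigma}{2\nu(R+\nu)} .
$$

These quantities satisfy

$$
R^2-\nu^2=\cos\theta\cos(\theta-\varphi),\qquad \int_{-\pi/2}^{\pi/2}\frac{d\theta}{2R}=\kappa\mathsf K(\kappa)=L . \tag{5}
$$

Also $\lambda\cos\theta<1$, because $\sigma<2\nu$ and $R+\nu>|\cos(\theta-\varphi/2)|+q\ge\cos\theta$. Both coefficients in the identity

$$
S\Big(-\frac{S'}S+\lambda\theta'\Big)=(1+\lambda\sin\theta\cos\theta)(-S')+\lambda\cos^2\theta\;X'
$$

are therefore positive. By (4) and (5), its right side is at least

$$
\big[\sigma+\lambda(R^2-\nu^2)\big]P+\lambda Q\cos^2\theta=\frac{\sigma^2P}{4\nu^2\lambda}+\lambda Q\cos^2\theta\ge\frac\sigma\nu\sqrt{PQ}\,\cos\theta\ge\frac\sigma\nu S .
$$

Dividing by $S$, integrating over the film and using (5) again gives

$$
\ln\frac{S(0)}{S(L)}>\frac{\sigma L}{\nu}-\int_{-\pi/2}^{\pi/2}\lambda\,d\theta=\sigma\int_{-\pi/2}^{\pi/2}\frac{d\theta}{2R(R+\nu)}\equiv J . \tag{6}
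$$

To evaluate $J$, set $\vartheta=\theta-\varphi/2$ and use periodicity and symmetry:

$$
J=2pq\int_0^{\pi/2}\Big(1-\frac\nu R\Big)\frac{d\vartheta}{p^2-\sin^2\vartheta}.
$$

The principal value of the first term vanishes. For the second, note that $p=\sin\beta$ and $\kappa\nu=\sqrt{1-\kappa^2\sin^2\beta}$. The standard formula for the complete integral of the third kind [15] is

$$
\mathrm{p.v.}\!\int_0^{\pi/2}\frac{\sin\beta\cos\beta\,\sqrt{1-\kappa^2\sin^2\beta}\;d\vartheta}{(\sin^2\vartheta-\sin^2\beta)\sqrt{1-\kappa^2\sin^2\vartheta}}=\mathsf K(\kappa)\mathsf E(\beta,\kappa)-\mathsf E(\kappa)\mathsf F(\beta,\kappa).
$$

It gives $e^{-J}=T_*$. Thus **every admissible film has $T<T_*$.**

**Films with narrow channels.** We now use unscaled fields with $k=1$. A p-polarized wave of unit amplitude falls normally from vacuum on a film of period $b=2\pi/g$, with $g>1$. For $H=H_y$ the equations are

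$$
\partial_zH=i\varepsilon E_x,\qquad \partial_xH=-i\varepsilon E_z,\qquad \partial_zE_x-\partial_xE_z=iH . \tag{7}
$$

The radiation conditions for the Fourier coefficients in $x$ are

$$
E_{x,n}(0)+\zeta_nH_n(0)=2\delta_{n0},\qquad E_{x,n}(d)=\zeta_nH_n(d), \tag{8}
$$

where $\zeta_0=1$ and $\zeta_n=i\sqrt{n^2g^2-1}$ for $n\ne0$. The transmittance is $T=|H_0(d)|^2$.

Take a Lipschitz function $f(x,z)$, $b$-periodic in $x$, with $0<f_-\le f\le f_+<1$. Choose a small $t>0$ and a small $h$ with $b/h$ an integer, and put $x_j=jh$. The film consists of three parts:

- two uniform *skins*, $0<z<t$ and $d-t<z<d$, with $\varepsilon=\varepsilon_m$;
- *channels* $|x-x_j|<hf(x_j,z)/2$ joining the skins, also with $\varepsilon=\varepsilon_m$;
- *walls* between the channels, with $\varepsilon=-h^{-6}+i\operatorname{Im}\varepsilon_m$.

For small $h$ this film is admissible. As in [5], only the real part of $\varepsilon$ is modulated.

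We claim that, as $h\to0$ and then $t\to0$ along suitable sequences, $T$ tends to the transmittance of the transmission-line problem

$$
\partial_zV=ifI,\qquad \partial_zI=i\varepsilon_mV/f, \tag{9}
$$

with $(V,I)$ replacing $(E_x,H)$ in (8). Reductions of this kind are familiar for slit gratings and comb-like domains [16,17]. We give the proof for the present geometry.

First consider the reduced problem. For each $x$, a solution of (9) satisfies

$$
\operatorname{Re}\big[V(0)\bar I(0)-V(d)\bar I(d)\big]=\operatorname{Im}\varepsilon_m\int_0^d\frac{|V|^2}f\,dz ,
$$

and $V\equiv0$ implies $I\equiv0$. Hence there is an impedance matrix $\hat Z(x)$, with uniformly positive Hermitian part, such that

$$(V(0),-V(d))^{\mathsf T}=\hat Z\,\mathbf I,\qquad \mathbf I=(I(0),I(d))^{\mathsf T}.$$

Conditions (8) become

$$
\zeta_n\mathbf I_n+(\hat Z\mathbf I)_n=2\delta_{n0}(1,0)^{\mathsf T}. \tag{10}
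$$

Since $\operatorname{Re}\zeta_n\ge0$, this system has at most one square-integrable solution. That solution depends continuously on $\hat Z$ in the uniform norm.

*A priori estimates.* The weak form of (7), (8) on one period is

$$
\int\Big(-\frac1\varepsilon\nabla H\cdot\nabla\bar v+H\bar v\Big)+ib\sum_{z=0,d}\sum_n\zeta_nH_n\bar v_n=2ib\,\bar v_0(0).
$$

The imaginary part of the left side is coercive in the Sobolev space $H^1$, so there is a unique solution. Setting $v=H$ and taking imaginary parts gives

$$
\operatorname{Im}\varepsilon_m\int|\vec E|^2\le b,\qquad |H_0(0)|\le2,\qquad |H_0(d)|\le1 . \tag{11}
$$

For fixed $t$, it follows that $H$ is bounded in $H^1$ on the skins, and that $\nabla H$ is bounded in $L^2$ on the channels. The trace theorem bounds the boundary sum. The real part then bounds $\int(|\operatorname{Re}\varepsilon||\vec E|^2+|H|^2)$. In particular, $\vec E=O(h^3)$ in $L^2$ on the walls. We pass to weakly convergent subsequences and denote the limit of $E_x$ by $V$.

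*The limit $h\to0$.* Let $\psi$ be a smooth test function supported between the skins. We test the last equation in (7) in two ways.

1. Use $\chi\psi$, where $\chi$ is the minimum of $1$ and $h^{-2}$ times the distance to the complement of the walls. This gives $\int\chi\psi H=O(h)$. The function $\chi$ differs from the indicator of the walls on an area $O(h)$. So the part of $H$ in the walls tends weakly to zero.
2. Use $\varrho\psi$, where $\varrho$ is the $h$-periodic continuous function equal to $x-x_j$ for $|x-x_j|\le f_+h/2$ and linear in between. Here $\varrho=O(h)$, while $\varrho'$ is bounded and equals $1$ in the channels. So $E_z$ tends weakly to zero between the skins.

For $|x-x_j|<h/2$ define the channel average

$$
I_h(x,z)=\int_{-1/2}^{1/2}H\big(x_j+hf(x_j,z)y,\,z\big)\,dy .
$$

Both $I_h$ and $\partial_zI_h$ are bounded in $L^2$. The derivative equals $i\varepsilon_m$ times the channel average of $E_x$, up to $O(h)$ in $L^2$. If $I$ is the weak limit of $I_h$, then $H$ tends weakly to $fI$, and (7) gives (9).

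The traces of $H$ at $z=t$ and $z=d-t$ converge strongly in $L^2$, so $I$ matches the limiting magnetic field of the skins. By (7), each $E_{x,n}$ is bounded in $H^1(0,d)$. Therefore $V$ matches the limiting electric field of the skins, and (8) holds in the limit.

*The limit $t\to0$.* Estimate (11) bounds $V$ in $L^2$ independently of $t$. For a solution of (9), the $L^2$ norm of $V$ on $d/3<z<2d/3$ controls $(V,I)$ at every $z$, uniformly in $x$. We may therefore take another weak limit. For each fixed $n$, the transfer matrix of a skin tends to the identity. The limit thus solves (10), which proves the claim.

For $f$ with finitely many jumps in $z$, interpolate linearly across very short intervals. The resulting change in $\hat Z$ is uniformly as small as desired. The transmittance given by (10) is therefore a limit of transmittances of admissible films in this case too.

## 3 Results

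We first optimize a single channel and then couple it to the incident wave. We next bound the transmittance under in-plane modulation and compare the two limits.

**The optimal channel profile.** Define $\theta(s)$ by $\theta'=2R(\theta)$ and $\theta(0)=-\pi/2$. By (5), $\theta(L)=\pi/2$. We show that the profile

$$
f_*(s)=\tau^2,\qquad \tau=\frac{R(\theta)+\nu}{\cos\theta}, \tag{12}
$$

transmits the fraction $T_*$ of the power entering it. The profile grows as the inverse square of the distance to either face, so the channel has the shape of an hourglass.

In scaled units, (9) implies the following equation for the impedance $Z=V/I$:

$$
\frac{Z'}{Z}=\frac{if}{Z}+\frac{ie^{-i\varphi}Z}{f}.
$$

For $f=f_*$ it is solved by $Z=\tau e^{i\theta}$. Indeed, the imaginary part of the right side is

$$\tau\cos\theta+\tau^{-1}\cos(\theta-\varphi)=(R+\nu)+(R-\nu)=\theta' .$$

For the real part, use $R'=-\sin(2\theta-\varphi)$ and (5):

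$$
\frac{\tau'}\tau=2R\tan\theta-\frac{\sin\theta\cos(\theta-\varphi)+\cos\theta\sin(\theta-\varphi)}{R+\nu}=\tau\sin\theta-\frac{\sin(\theta-\varphi)}\tau .
$$

The flux $S=\operatorname{Re}V\bar I$ is positive and obeys

$$-\frac{S'}S=\frac{\sigma|V|^2}{fS}=\frac\sigma{R+\nu}.$$

The integral of this expression over the film is $J$, as asserted. Multiplying $f$ and $V$ by the same positive constant leaves the transmitted fraction unchanged.

To remove the singularities at the ends, construct (12) for some $\tilde L>L$ and keep an interior interval of length $L$. In unscaled units this gives a smooth positive profile $f_0$ on $[0,d]$, together with a solution of (9) whose flux ratio is

$$G=S(d)/S(0)>T_*(\tilde L).$$

Its end impedances $Z_{\rm in}$ and $Z_{\rm out}$ have positive real parts. We normalize $f_0$ so that both real parts are at most $1/32$.

**The attainment of the limit by an uncoated film.** The supremum of $T$ over admissible films equals $T_*$. It is approached by the two-component films of Section 2, in vacuum and at normal incidence.

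To prove this, put $Z_1=\bar Z_{\rm in}$, $Z_2=Z_{\rm out}$, and

$$
a_j=\sqrt{2\operatorname{Re}Z_j}\le\frac14,\qquad \Delta_j=\operatorname{Im}Z_j+\frac{a_j^2}{4\sqrt3},\qquad j=1,2. \tag{13}
$$

For small $\ell>0$ choose $g^2=1+\ell^2/4$ and

$$
f(x,z)=\begin{cases}
\frac12+a_1\cos gx-\ell\Delta_1,&0<z<\ell,\\
\ell^2f_0(z),&\ell<z<d-\ell,\\
\frac12+a_2\cos gx-\ell\Delta_2,&d-\ell<z<d .
\end{cases} \tag{14}
$$

Let $\hat Z_0$ be the impedance matrix of the profile $f_0$, and let $\hat a=\operatorname{diag}(a_j)$ and $\hat\Delta=\operatorname{diag}(\Delta_j)$. The middle part of (14) has impedance matrix $\ell^2\hat Z_0+O(\ell^3)$. By (9), the current changes by $O(\ell^2|\mathbf I|)$ across each end layer, and the voltage changes by $i\ell fI+O(\ell^3|\mathbf I|)$. Hence, uniformly in $x$,

$$
\hat Z(x)=-\frac{i\ell}2-i\ell\,\hat a\cos gx+\ell^2(\hat Z_0+i\hat\Delta)+O(\ell^3).
$$

The first term cancels $\zeta_1=i\ell/2$ in (10). This cancellation is the SPP resonance condition.

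The solution of (10) is even in $x$. Write it as

$$\mathbf I=\mathbf I_0+\ell^{-1}\mathbf U\cos gx+\sum_{n\ge2}\mathbf I_n\cos ngx .$$

Since $|\zeta_n|\ge\sqrt3$ for $n\ge2$, the nonresonant equations give

$$
\mathbf I_0=\binom20+\frac i2\hat a\mathbf U+O(\ell),\qquad \mathbf I_2=\frac{\hat a\mathbf U}{2\sqrt3}+O(\ell),\qquad \Big(\sum_{n\ge3}|\mathbf I_n|^2\Big)^{1/2}=O(\ell).
$$

Here $O(\ell)$ is bounded by a constant times $\ell(1+|\mathbf U|)$. The equation for $n=1$, divided by $\ell$, is

$$(\hat Z_0+i\hat\Delta)\mathbf U-i\hat a\big(\mathbf I_0+\tfrac12\mathbf I_2\big)=O(\ell).$$

Substitution and (13) turn it into

$$
\big[\hat Z_0+\operatorname{diag}(Z_1,Z_2)\big]\mathbf U=\binom{2ia_1}{0}+O(\ell). \tag{15}
$$

The matrix has positive Hermitian part and is invertible. So $\mathbf U$ stays bounded and converges as $\ell\to0$.

In the limit, the second row of (15) says that the line $f_0$ is terminated by $Z_{\rm out}$. Thus $U_1,U_2$ are the end currents of a multiple of the solution constructed above, and

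$$|U_2|^2\operatorname{Re}Z_{\rm out}=G\,|U_1|^2\operatorname{Re}Z_{\rm in}.$$

The first row gives $(Z_{\rm in}+\bar Z_{\rm in})U_1=2ia_1$, that is, $U_1=2i/a_1$. Consequently

$$
T\longrightarrow\tfrac14a_2^2|U_2|^2=\tfrac14G\,a_1^2|U_1|^2=G .
$$

Finally, $G>T_*(\tilde L)$ and $T_*(\tilde L)\to T_*(L)$ as $\tilde L\to L$. Together with (6), this proves the statement.

The first component of $\mathbf I_0$ tends to $1$, so the reflected wave vanishes. The amplitudes $a_j$ play the part of the optimal depth of [5]: they match each face to the channels behind it.

**The limit for in-plane modulation.** Suppose that an admissible $\varepsilon$ does not depend on $z$, and that the loss tangents of $\varepsilon$ and $\varepsilon_m$ are at most $1/20$. Then, for every thickness and every modulation shape,

$$
T\le\Psi,\qquad \Psi=\big(\sqrt{1+\xi_0^2}-\xi_0\big)^2,\qquad \xi_0^2=q^2\sinh^2pL-p^2\sin^2qL . \tag{16}
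$$

The quantity $\Psi$ is the maximum potential transmittance of the uniform film [9]. The new assertion is that in-plane modulation cannot exceed it. The proof builds a weight for the flux from the optimal field of the uniform film. We use scaled units.

*Construction of the weight.* Let $\gamma=p-iq$ and $Y(l)=\gamma\coth\gamma l$. Integration by parts gives $Y=M+\gamma^2N$, where

$$
N(l)=\int_0^l\Big|\frac{\sinh\gamma s}{\sinh\gamma l}\Big|^2ds,\qquad M(l)=\int_0^l\Big|\frac{\gamma\cosh\gamma s}{\sinh\gamma l}\Big|^2ds .
$$

The Cauchy–Schwarz inequality gives $4MN>1$ and $M\ge1/l$. Direct integration gives $M+N\le p^{-1}\coth pl$. From now on $M$ and $N$ without an argument refer to $l=L$, and $w=\sqrt{4MN-1}$.

Let $u$ and $v$ solve $u''=\gamma^2u$ and $v''=\gamma^2v$ with

$$
u(0)=v(0)=\sqrt N,\qquad u'(0)=\overline{v'(0)}=\frac{-1+iw}{2\sqrt N}.
$$

Their Wronskian is $u'v-uv'=iw$. The product $\Pi=uv$ satisfies $\Pi'''=4\gamma^2\Pi'$, with initial data $N$, $-1$, $2Y(L)$. Therefore

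$$
\Pi=N-\Lambda,\qquad \Lambda(s)=\frac{\sinh\gamma s\,\sinh\gamma(L-s)}{\gamma\sinh\gamma L}=\frac1{\tilde M+\gamma^2\tilde N},
$$

where $\tilde M=M(s)+M(L-s)$ and $\tilde N=N(s)+N(L-s)$. Since $\operatorname{Im}\Lambda>0$ in the interior, $u$ and $v$ have no zeros.

At $s=L$ we find $u'/u=\overline{v'/v}=(1+iw)/(2N)$. The fluxes $\operatorname{Im}\bar uu'$ and $\operatorname{Im}\bar vv'$ both decrease with $s$. Hence the first is positive and the second is negative on $[0,L]$.

Define

$$
y=\frac{u'}u,\qquad \Omega=\frac{\bar v}u=\mu+i\eta,\qquad \rho=\mu\sin\varphi+\eta\cos\varphi,\qquad \alpha=\frac{\operatorname{Im}\Lambda'}{2|u|^2},
$$

with $\mu$ and $\eta$ real. Then $\eta=\operatorname{Im}\Lambda/|u|^2\ge0$, and both $\eta$ and $\alpha$ vanish at the ends. Differentiating, with $y\Pi=(\Pi'+iw)/2$ and $\Pi''=2\gamma^2\Pi+2u'v'$, gives

$$
\Omega'=2i(\alpha-\eta y),\qquad \alpha'=\rho-\eta|y|^2 . \tag{17}
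$$

In particular $\mu'=2\eta\operatorname{Im}y\ge0$, so $\mu\ge1$.

*An estimate for the weight.* We need

$$
|\Omega'|\le6\rho . \tag{18}
$$

Note that $q\le1/40$. Write $\Omega'=2D/u^2$, where $D=(u\bar v'-u'\bar v)/2$. This function vanishes at both ends, and $D'=i\sigma u\bar v$. It is a combination of $e^{\pm2ps}$ and $e^{\pm2iqs}$. Therefore $\Phi=4p^2D-D''$ satisfies $\Phi''=-4q^2\Phi$, and $|\Phi|=2\sigma\sqrt{MN}$ at both ends.

If $qL\le1/4$, then $|\Phi|\le2\sigma\sqrt{MN}/\cos qL$ on $[0,L]$. The positivity of the Dirichlet Green function of $4p^2-\partial_s^2$ then gives

$$
|D|\le\frac{1-\operatorname{sech}pL}{4p^2}\max|\Phi|\le\frac{\sigma\tanh(pL/2)}{4p^3\cos qL}.
$$

If $qL>1/4$, then $L>10$ and $q\sinh pL>100$. In this case we use

$$w^2-4|D|^2=-4\operatorname{Im}(\bar uu')\operatorname{Im}(\bar vv')\ge0,\qquad w^2\le p^{-2}\big(q^2+\sinh^{-2}pL\big).$$

In both cases

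$$
|D|\le0.26\,\sigma\min(1,L/2). \tag{19}
$$

For a lower bound on $\rho$, use $\tilde M\tilde N\ge1$ and $|\tilde M+\gamma^2\tilde N|\ge p(\tilde M+\tilde N)$:

$$
\frac{\rho|u|^2}\sigma=N-\frac{\tilde M}{|\tilde M+\gamma^2\tilde N|^2}\ge N-\frac{\tilde M^3}{p^2(1+\tilde M^2)^2}. \tag{20}
$$

The function $x^3/(1+x^2)^2$ has its maximum $3\sqrt3/16$ at $x=\sqrt3$ and decreases thereafter. Parseval's identity for the sine series gives

$$
N=\sum_{j\ge1}\frac{2L/(\pi j)^2}{|1+\gamma^2(L/\pi j)^2|^2}\ge\sum_{j\ge1}\frac{2L/(\pi j)^2}{[1+(L/\pi j)^2]^2}=\frac12\Big(\coth L-\frac L{\sinh^2L}\Big).
$$

The last expression increases with $L$. For $L\ge2$, the right side of (20) is therefore at least $0.442-0.325=0.117$.

For $L\le2$, Jensen's inequality applied to the last sum gives $N\ge(L/3)(1+L^2/15)^{-2}$. Also $\tilde M\ge4/L\ge2$. The right side of (20) is then at least

$$
\frac{L}{(1+L^2/16)^2}\Big[\frac13\Big(\frac{75}{76}\Big)^2-\frac1{4p^2}\Big]\ge0.047L .
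$$

Combining these two lower bounds with (19) proves (18).

*Application to the modulated film.* Put $\mathbf e=(E_x,E_y)$ and $\mathbf h=(H_y,-H_x)$. Let $(\mathbf a,\mathbf b)=\langle\bar{\mathbf a}\cdot\mathbf b\rangle$, so that $W=(\mathbf h,\mathbf e)$.

We may assume that the fields are smooth in $s$ with values in $L^2$. Indeed, convolution in $s$ preserves the equations on interior intervals. The resulting inequality passes to the limit for almost all endpoints, and then to $[0,L]$ by continuity.

The Maxwell equations give

$$
\mathbf e'=i\mathcal A\mathbf h,\qquad \mathcal A\mathbf h=\mathbf h+\nabla_\perp(\varepsilon^{-1}\operatorname{div}_\perp\mathbf h).
$$

For any $\mathbf h$ in the domain of $\mathcal A$,

$$(\mathbf h,\mathcal A\mathbf h)=\|\mathbf h\|^2+r,\qquad r=\langle-\varepsilon^{-1}|\operatorname{div}_\perp\mathbf h|^2\rangle,\qquad 0\le20\operatorname{Im}r\le\operatorname{Re}r .$$

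By the Lax–Milgram theorem, $\mathcal A$ has a bounded inverse. Write it as $\mathcal C-i\mathcal D$, with $\mathcal C$ and $\mathcal D$ self-adjoint and independent of $s$. On the vector $\mathcal A\mathbf h$, their quadratic forms are $\|\mathbf h\|^2+\operatorname{Re}r$ and $\operatorname{Im}r$. Moreover $\|\mathcal A\mathbf h\|^2\ge\|\mathbf h\|^2+2\operatorname{Re}r$. It follows that the operators

$$
\mathcal P_0=1-\mathcal C-20\mathcal D,\qquad \mathcal P_1=\mathcal C-\mathcal D,\qquad \mathcal P_2=21\mathcal D
$$

are nonnegative. They sum to $1$, and

$$\mathcal A^{-1}=\sum_jc_j\mathcal P_j,\qquad c_0=0,\quad c_1=1,\quad c_2=\frac{1-i}{21}.$$

This is the familiar barycentric decomposition of an operator whose numerical range lies in a triangle.

Put $(\mathbf a,\mathbf b)_j=(\mathbf a,\mathcal P_j\mathbf b)$. Then $W=i\sum_j\bar c_j(\mathbf e',\mathbf e)_j$, and (3) becomes

$$
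W'=i\sum_j\bar c_j\|\mathbf e'\|_j^2+i\big\langle|H_z|^2-\bar\varepsilon|\mathbf e|^2\big\rangle .
$$

Using (2) and $\mu,\eta\ge0$, we obtain

$$
-(\operatorname{Re}\Omega W)'\ge\sum_{j=0}^2\Big\{\operatorname{Im}(\bar c_j\Omega)\|\mathbf e'\|_j^2+\operatorname{Im}\big[\bar c_j\Omega'(\mathbf e',\mathbf e)_j\big]+\rho\|\mathbf e\|_j^2\Big\}.
$$

The three terms are treated separately.

- The term $j=0$ is nonnegative.
- By (17), the term $j=1$ equals $\eta\|\mathbf e'-y\mathbf e\|_1^2+(\alpha\|\mathbf e\|_1^2)'$.
- For $j=2$ we have $\operatorname{Im}(\bar c_2\Omega)=(\mu+\eta)/21\ge\rho/21$. By (18), $|c_2\Omega'|^2\le72\rho^2/441<4\rho^2/21$. This term is therefore nonnegative too.

Thus $\operatorname{Re}\Omega W+\alpha\|\mathbf e\|_1^2$ does not increase, and

$$\frac{S(L)}{S(0)}\le\frac{\Omega(0)}{\Omega(L)}=\frac{|u(L)|^2}{N}.$$

The field $u$ in the uniform film gives equality, so the right side is its maximum potential transmittance $\Psi$. Since $u(L)v(L)=N$, the initial data give

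$$
\Psi+\Psi^{-1}=\frac{|u(L)|^2+|v(L)|^2}N=2\big(|\cosh\gamma L|^2-\cos\varphi\,|\sinh\gamma L|^2\big)=2+4\xi_0^2 .
$$

This proves (16). Applying the strict inequality (6) to the field $u$ also shows that **$\Psi<T_*$ at every thickness.**

**The dependence of the limits upon thickness and losses.** For thin films, $\kappa\sim2L/\pi$. Expanding (1) and (16) as $L\to0$ gives

$$
1-T_*\sim\frac{L^2\sin\varphi}\pi,\qquad 1-\Psi\sim\frac{L^2\sin\varphi}{\sqrt3}.
$$

The unavoidable loss is thus reduced by the factor $\pi/\sqrt3\approx1.81$.

For thick films, $1-\kappa$ is exponentially small in $L$. We use $\mathsf E(\beta,1)=p$, $\mathsf E(1)=1$ and $\mathsf F(\beta,1)=\ln[(1+p)/q]$. As $L\to\infty$ at fixed $\varphi$,

$$
T_*\sim\frac{(1+p)^2}{q^2}e^{-2pL},\qquad \Psi\sim\frac{e^{-2pL}}{q^2},\qquad \frac{T_*}\Psi\to\Big(1+\cos\frac\varphi2\Big)^2 . \tag{21}
$$

For a good metal the last ratio is very close to four. Formula (21) also shows that every transmission peak tends to zero with thickness. The growth of the high-frequency peak with $d$ reported in [5] therefore cannot continue indefinitely.

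Anomalous transparency corresponds to the regime $\varphi\to0$, $L\to\infty$ with $\xi=\varphi e^L/8$ fixed. Here $\kappa_1=\sqrt{\kappa^{-2}-1}\sim4e^{-L}$, so that $q/\kappa_1\to\xi$ and $\nu/\kappa_1\to\sqrt{1+\xi^2}$. In the integral for $J$, the range $0<\vartheta<\pi/4$ contributes $O(\varphi)$. On $\pi/4<\vartheta<\pi/2$ substitute $\cos\vartheta=\kappa_1\sinh x$. Dominated convergence gives

$$
J\to2\xi\int_0^\infty\frac{dx}{\cosh x+\sqrt{1+\xi^2}}=2\operatorname{arsinh}\xi .
$$

Consequently

$$
T_*\to\big(\sqrt{1+\xi^2}-\xi\big)^2,\qquad \Psi\to\big(\sqrt{1+4\xi^2}-2\xi\big)^2 . \tag{22}
$$

For example, at $\xi=1$ no in-plane modulation covered by (16) can transmit more than $5.6\%$, whereas the films (14) approach $17.2\%$. In this regime the optimal modulation tolerates twice the losses at the same transmittance. The greatest thickness compatible with a prescribed $T\in(0,1)$ is

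$$
L=\ln\frac{4(1-T)}{\varphi\sqrt T}+o(1).
$$

This exceeds the in-plane limit by $\ln2$ skin depths.

## 4 Conclusion

We have extended the search for an optimal modulation of an absorbing metal film from the depth of one weak sinusoid to all periodic permittivities satisfying (2). The supremum of the transmittance is given by (1), at every thickness and every loss angle. It holds for all polarizations, angles of incidence and passive coatings, and it is approached by uncoated films operating at the SPP resonance. For loss tangents up to $1/20$, in-plane modulation cannot exceed the Berning–Turner value. Suitable modulation in depth exceeds that value by a factor approaching four in thick films.

The supremum itself is not attained. The approximating films require increasingly fine channels and walls of increasingly large negative permittivity, within the local description of the metal. We have not determined the optimum at a prescribed finite contrast or bandwidth, although (1) remains an upper bound in those cases. Films with holes or dielectric inclusions lie outside the class (2).

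## References

1. R. Dragila, B. Luther-Davies, S. Vukovic, Phys. Rev. Lett. **55**, 1117 (1985).
2. T. W. Ebbesen, H. J. Lezec, H. F. Ghaemi, T. Thio, P. A. Wolff, Nature **391**, 667 (1998).
3. A. M. Dykhne, A. K. Sarychev, V. M. Shalaev, Phys. Rev. B **67**, 195402 (2003).
4. S. A. Darmanyan, A. V. Zayats, Phys. Rev. B **67**, 035424 (2003).
5. A. V. Kats, Y. V. Bludov, arXiv:cond-mat/0309557 (2003).
6. A. V. Kats, A. Yu. Nikitin, Phys. Rev. B **70**, 235412 (2004).
7. A. V. Kats, M. L. Nesterov, A. Yu. Nikitin, Phys. Rev. B **76**, 045413 (2007).
8. Yu. P. Bliokh, arXiv:physics/0505078 (2005).
9. P. H. Berning, A. F. Turner, J. Opt. Soc. Am. **47**, 230 (1957).
10. Z. Kuang, O. D. Miller, Phys. Rev. Lett. **125**, 263607 (2020).
11. O. D. Miller, F. Monticone, *Fundamental limits in photonics and electromagnetics: a tutorial*, arXiv:2605.24738 (2026).
12. M. I. Abdelrahman, F. Monticone, arXiv:2208.05533 (2022).
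13. A. Ludvig-Osipov et al., arXiv:1810.07669 (2018).
14. H. Cang, Y. Wang, *A generalized Abbe theorem for optical resolution*, arXiv:2612.13888 (2026).
15. P. F. Byrd, M. D. Friedman, *Handbook of Elliptic Integrals for Engineers and Scientists*, 2nd ed. (Springer, 1971).
16. J. T. Shen, P. B. Catrysse, S. Fan, Phys. Rev. Lett. **94**, 197401 (2005).
17. R. Brizzi, J.-P. Chalot, Ricerche Mat. **46**, 341 (1997).
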